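\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\oa}{\overline\alpha}
\newcommand{\ua}{\underline\alpha}

\begin{document}
\title{Almost Sure KPZ and Duality in Liouville Quantum Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The KPZ relation between box-counting exponents holds after averaging over the Gaussian free field. We determine what happens for a single instance of the field. For every $\gamma>0$ and every fixed set $X$, the number of disjoint balls of quantum area $\delta$ that can be placed along $X$ is given almost surely, up to a factor $\delta^{o(1)}$, by a deterministic variational formula. We deduce the exact range of quantum exponents compatible with a given Euclidean exponent, and a necessary and sufficient condition for KPZ to hold almost surely. The formula also gives packing dimensions, Minkowski dimensions for the quantum metric, and boundary exponents. The duality $\gamma\gamma'=4$ holds for every set, including those for which KPZ fails.
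\end{abstract}
\maketitle

\textit{Introduction.} In Polyakov's theory of random surfaces \cite{Pol}, a surface parameterized by a planar domain $D$ carries the area measure $e^{\gamma h(z)}dz$, where $h$ is a Gaussian free field (GFF). In 1988, Knizhnik, Polyakov and Zamolodchikov \cite{KPZ} predicted that a Euclidean exponent $x$ and its counterpart $\Delta$ on the random surface are related by
\begin{equation}\label{kpz}
x=U_\gamma(\Delta):=\frac{\gamma^2}{4}\Delta^2+\Big(1-\frac{\gamma^2}{4}\Big)\Delta .
\end{equation}
Duplantier and Sheffield \cite{DS09,DS11} made this a theorem for $\gamma<2$. Suppose that the $\varepsilon$-neighborhood of a set $X$ has Lebesgue measure $\varepsilon^{2x+o(1)}$, and consider the points whose ball of quantum area $\delta$ meets $X$. Then their \textit{expected} quantum area is $\delta^{\Delta+o(1)}$. A formal extension to $\gamma>2$, in line with Klebanov's duality \cite{Kle}, is also given in \cite{DS09}.

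For \textit{Hausdorff} dimension, almost sure versions of (\ref{kpz}) are known for the subcritical \cite{BS,RV}, critical \cite{DRSV} and dual \cite{BJRV} measures, and for the quantum metric \cite{GP,Pf}. For the box-counting exponents of \cite{DS09}, the almost sure picture has remained partial. Gwynne, Holden, Pfeffer and Remy \cite{GHPR} bounded the quantum dimension above in terms of the Minkowski dimension of $X$ and below in terms of its Hausdorff dimension, which settles the case where these agree. For one-dimensional cascades, Falconer and Troscheit \cite{FT} showed that KPZ can fail for box dimension. They computed the true value for decreasing sequences with decreasing gaps, and gave bounds for general sets. To our knowledge, no formula for general sets has been found in either model.

This paper gives such a formula, Eq.~(\ref{main}) below, \textit{for every $\gamma>0$, with no regularity assumption on $X$}. One consequence is that, whenever the Euclidean exponent $x$ and the almost sure quantum exponent $\Delta$ exist,
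\begin{equation}\label{range}
x\;\le\;U_\gamma(\Delta)\;\le\;\Big[1+\frac{\gamma^2}{4}(1-\Delta)^2\Big]\,x .
\end{equation}
Every value between the two bounds occurs, and we characterize the sets that attain the first. In pure gravity ($\gamma^2=8/3$), for instance, the reciprocals of the Gaussian integers have $x=1/2$. Their averaged exponent is $(\sqrt{13}-1)/4\approx0.651$, but their almost sure exponent is $(\sqrt{19}-3)/2\approx0.679$. We also treat the quantum metric, including central charges between $1$ and $25$, where we answer a question of Pfeffer \cite{Pf}.

The mechanism is the freezing familiar from generalized random energy models \cite{Der,BK}: a large deviation of the field is actually observed on $X$ only if $X$ offers enough independent trials at \textit{every} intermediate scale. Related ideas appear in Lyons' capacity criterion \cite{Ly} and in the work of Benjamini and Peres on tree-indexed walks \cite{BP}. Our answer is analogous to the dimension profiles that govern projections and Brownian images \cite{FH,Xiao}.

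\medskip
\textit{GFF circular averages.} Let $D$ be bounded and simply connected. Fix a nonempty set $X$ with compact closure in $D$; a random set independent of the field is handled by conditioning. Let $h$ be the whole-plane GFF, with circle averages $h_r(z)$ normalized by $h_1(0)=0$. On $D$ it is the sum of a Dirichlet GFF $h^D$ and a harmonic function. Put
\[
Q=\frac2\gamma+\frac\gamma2,\qquad g=\min\Big(\gamma,\frac4\gamma\Big),\qquad
\cB_k(z)=h_{20e^{-k}}(z)-h_{20}(z),\qquad S_k(z)=Qk-\cB_k(z).
\]
Thus $g\le2\le Q$ and $gQ=2+g^2/2$. We use three standard facts \cite{DS11,BePo}. First, $\cB(z)$ is a standard Brownian motion for each $z$. Second, uniformly for bounded $z,z',r,r'$,
\begin{equation}\label{cov}
\Cov\big(h_r(z),h_{r'}(z')\big)=-\log\max(r,r',|z-z'|)+O(1).
\end{equation}
Third, for $r=20e^{-n}$ the field $h(z+r\,\cdot)-h_r(z)$ has the law of $h$, and its restriction to the unit disc is independent of $(\cB_k(z))_{k\le n}$.

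Below, $C$ is a constant that may change from line to line, but does not depend on $n$, $t$ or the small parameter $\eta$. ``Eventually'' means almost surely for all large integer values of the index. Such statements follow from the Borel--Cantelli lemma and the probability bounds given.

\medskip
\textit{Quantum measures and quantum balls.} For $\gamma<2$ let $\mu_\gamma=\lim_{\varepsilon\to0}\varepsilon^{\gamma^2/2}e^{\gamma h^D_\varepsilon(z)}dz$. For $\gamma=2$ let $\mu_2$ be the critical measure, which needs the extra factor $\sqrt{\log(1/\varepsilon)}$. These measures are local functions of the field. They are multiplied by $e^{\gamma\varphi}$ when a continuous function $\varphi$ is added to it, and they are covariant under the rescaling $h\mapsto h(z+r\,\cdot)+Q\log r$. The mass of a disc has finite moments of all orders $p<1$, negative orders included \cite{DS11,DRSV,BePo,Pow}.

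For $\gamma>2$ let $\mu_\gamma$ be the dual measure \cite{BJRV}. Given $h$, it is the sum of atoms $w\delta_z$, where the pairs $(z,w)$ form a Poisson process of intensity $\mu_g(dz)\,w^{-1-g/\gamma}dw$. For a fixed disc $B$ we then have $\mu_\gamma(B)=\mu_g(B)^{\gamma/g}\Theta$, where $\Theta$ is a positive stable variable of index $g/\gamma$, independent of $h$.

In all cases it follows that, for $\rho\in\{1,4\}$, $z\in X$ and large $n$,
\begin{equation}\label{size}
\mu_\gamma\big(B_{\rho e^{-n}}(z)\big)\asymp e^{-\gamma S_n(z)}\,W_{z,n},
\qquad \EE\,W_{z,n}^p<\infty\quad\text{for all }p<g/\gamma .
\end{equation}
Here $W_{z,n}$ is independent of $(\cB_k(z))_{k\le n}$, and its law does not depend on $z$ or $n$. The symbol $\asymp$ means that the ratio lies between two positive random constants, uniformly in $z$ and $n$. These constants account for $h_{20}(z)$ and for $h-h^D$.

As in \cite{DS09}, the quantum ball $\tilde B^\delta(z)$ is the largest open disc centered at $z$ of mass at most $\delta$. Set
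\[
\Pi(\delta,X)=\mu_\gamma\{z:\tilde B^\delta(z)\cap X\neq\emptyset\}.
\]
The theorem of \cite{DS09,DS11} concerns $\EE\,\Pi$. Let also $N(\delta,X)$ be the largest number of disjoint open discs that meet $X$ and whose closures have mass at least $\delta$.

\medskip
\textit{Drifts and the almost sure relation.} A \textit{drift} of length $n\ge0$ consists of a finitely supported probability measure $\nu$ on $X$ and a function $a\in L^2[0,n]$. For $0\le k\le n$ write
\[
b(k)=-\log\sup_z\nu\big(B_{e^{-k}}(z)\big),\qquad I(k)=\frac12\int_0^ka^2,\qquad
V(k)=b(k)-I(k),\qquad T(k)=Qk-\int_0^ka ,
\]
and $V=V(n)$, $T=T(n)$. The drift is \textit{admissible} if $I(k)\le b(k)$ for all $k\le n$. Informally, $\nu$ offers $e^{b(k)}$ trials at scale $e^{-k}$, and in each of them $\cB$ follows the drift with probability $e^{-I(k)}$. This leaves $e^V$ discs of quantum area $e^{-\gamma T}$. Define
\begin{equation}\label{F}
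F_n(t)=\sup\{V:\text{ admissible drifts of length $n$ with }T\le t\},\qquad F(t)=\sup_{n\ge0}F_n(t),
\end{equation}
with $\sup\emptyset=-\infty$. Our main result is the following.

\smallskip
(A) \textit{For every $\gamma>0$ and every $X$, almost surely, as $\delta=e^{-\gamma t}\to0$,}
\begin{equation}\label{main}
N(\delta,X)=e^{F(t)+o(t)},\qquad \Pi(\delta,X)=\delta\,e^{F(t)+o(t)} .
\end{equation}

Let $\oa(X)$ and $\ua(X)$ be the upper and lower limits of $F(t)/t$. When they have a common value $\alpha$, we get $\Pi=\delta^{\Delta+o(1)}$ with $\Delta=1-\alpha/\gamma$. Let $\overline d$ and $\underline d$ be the upper and lower Euclidean box dimensions of $X$; both equal $d=2-2x$ when $x$ exists. In these variables (\ref{kpz}) reads $Q\alpha-\alpha^2/2=d$. The next statement says what replaces $d$.

\smallskip
(B) \textit{The exponent $\oa(X)$ is the unique root in $[0,g]$ of}
\begin{equation}\label{profile}
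Q\alpha-\frac{\alpha^2}{2}=d_X(\alpha):=\limsup_{n\to\infty}\frac1n\sup\Big[b(n)-\frac12\int_0^n(a-\alpha)^2\Big],
\end{equation}
\textit{where the supremum is over admissible drifts of length $n$.} The profile $d_X$ does not depend on $\gamma$.

\smallskip
(C) \textit{We have $\alpha_-(\overline d)\le\oa\le\alpha_+(\overline d)$ and $\ua\ge\alpha_-(\underline d)$, where}
\begin{equation}\label{pm}
\alpha_-(d)=\frac{2d}{Q+\sqrt{Q^2-d^2}},\qquad \alpha_+(d)=\frac{2d}{Q+\sqrt{Q^2-2d}} .
\end{equation}
\textit{For each $d\in(0,2)$ and $\alpha\in[\alpha_-(d),\alpha_+(d)]$, some compact set has $\underline d=\overline d=d$ and $\ua=\oa=\alpha$.}

\smallskip
The value $\alpha_+$ is the KPZ value, and the upper bound corresponds to those of \cite{GHPR,FT}. The value $\alpha_-$ solves $Q\alpha=d(1+\alpha^2/4)$, whereas the cascade lower bound of \cite{FT} corresponds to $Q\alpha=d$. Substituting $\alpha=\gamma(1-\Delta)$ turns (C) into (\ref{range}).

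\smallskip
(D) \textit{Let $X$ have box dimension $d\in(0,2)$, and put $\alpha=\alpha_+(d)$. Then KPZ holds almost surely, that is $\ua=\oa=\alpha$, if and only if for each $n$ one can choose $\nu$ so that, as $n\to\infty$,}
\begin{equation}\label{crit}
b(n)\ge dn-o(n),\qquad b(k)\ge\frac{\alpha^2}{2}k-o(n)\quad\text{uniformly in }k\le n .
\end{equation}

\medskip
\textit{Properties of drifts.} Covering a large disc by small ones gives
\begin{equation}\label{lip}
0\le b(0)\le C,\qquad 0\le b(k')-b(k)\le2(k'-k)+C\quad(k\le k').
\end{equation}
By Cauchy--Schwarz, an admissible drift therefore has $\int_0^n|a|\le2n+C$. In particular $-C\le T\le(Q+2)n+C$.

Two operations will be used repeatedly. If only $I\le b+\sigma$ holds, we \textit{repair} the drift by setting $a=0$ until $I$ would have reached $\sigma$. The result is admissible, $V$ does not decrease, and $T$ changes by at most $\sqrt{2\sigma n}$. We may also \textit{prolong} an admissible drift by $a=0$, which raises $T$ at rate $Q$ without decreasing $V$.

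Since $g(Q-a)-(2-a^2/2)=(a-g)^2/2\ge0$, Eq.~(\ref{lip}) gives
\begin{equation}\label{incr}
V(n)-V(k)\le g\,[T(n)-T(k)]+C .
\end{equation}
Cutting a drift when $T(k)$ reaches $t$, we obtain, for $0\le t\le t'$,
\begin{equation}\label{Flip}
0\le F(t)\le gt+C,\qquad 0\le F(t')-F(t)\le g(t'-t)+C .
\end{equation}

At $\gamma=2$ we must also control very long drifts. We claim that for $n\ge t\ge1$ and all real $s$,
\begin{equation}\label{deep}
F_n(s)+g(t-s)\le F(t)+C(1+t^2/n).
\end{equation}
For $s\ge t$ this follows from (\ref{Flip}). Otherwise take an admissible drift of length $n$ with $T\le s<t$, and multiply $a$ by $\lambda=(Qn-t)/(Qn-T)\in(0,1)$. The new drift is admissible and ends at $t$. Its value exceeds $V$ by
\[
(1-\lambda^2)I(n)\ge(1-\lambda^2)\frac{(Qn-T)^2}{2n}=(t-T)\Big(Q-\frac{t+T}{2n}\Big)\ge g(t-T)-\frac{Ct^2}{n},
\]
which proves (\ref{deep}).

It follows that for $\eta\in(0,1)$ and large $t$ there is an admissible drift with
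\begin{equation}\label{opt}
T=t,\qquad V\ge F(t)-C\eta t,\qquad t/C\le n\le Ct/\eta .
\end{equation}
Indeed, start from a drift that is optimal in (\ref{F}) to within $1$. If its length is at most $t/\eta$, prolong it. If it is longer and $T(t/\eta)\ge t$, cut it when $T(k)$ first equals $t$, and use (\ref{incr}). In the remaining case, cut it at $t/\eta$ and multiply $a$ by $\lambda$ as above. The gain from this rescaling offsets the loss (\ref{incr}) up to $C\eta t$.

\medskip
\textit{Counting Brownian paths from above.} This section and the next use only the circle averages, and are valid for any $Q>0$.

\smallskip
\textit{Upper estimate. Given $\eta>0$, there is $c>0$ such that the following holds for all large $n$ and every $e^{-n}$-separated set $Y\subset X$. There are events $A_y$, $y\in Y$, determined by $(\cB_k(y))_{k\le n}$, which hold simultaneously with probability at least $1-e^{-cn}$. On $A_y$ we have $|\cB_n(y)|\le3n$, and for every real $s$,}
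\begin{equation}\label{upper}
\sum_{y\in Y}\PP\big(A_y,\ S_n(y)\le s\big)\le\exp\big[F_n(s+\eta n)+\eta n\big].
\end{equation}

Fix a large integer $K$ and put $L=n/K$. In this section and the next, $O(\cdot)$ may depend on $K$. Call \textit{$i$-squares} the half-open dyadic squares with side in $[e^{-iL},2e^{-iL})$. Note that $|Y|\le Ce^{2n}$.

We first split $Y$ into uniform pieces, by a pigeonhole argument common in fractal geometry (see, e.g., \cite{KS}). For $i=K,K-1,\dots,1$ in turn, split each current piece $Z$ by classifying $y\in Z$ according to the integer part of $\log_2|Z\cap\Sigma|$, where $\Sigma$ is the $i$-square containing $y$. This step keeps each $Z\cap\Sigma$ intact, so it does not disturb the counts at finer levels. We end with $n^{O(1)}$ pieces. In each piece $Z$, the $m_i$ occupied $i$-squares contain equal numbers of points up to a factor $2$. The uniform measure $\nu$ on $Z$ thus has
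\begin{equation}\label{unif}
b(iL)\ge\log m_i-O(1),\qquad b(n)\ge\log|Z|-O(1).
\end{equation}

Let $G_i(y)=\cB_{iL}(y)-\cB_{(i-1)L}(y)$. Let $a^y$ equal $G_i(y)/L$ on $((i-1)L,iL]$, and let $I^y$ be the corresponding function $I$. Then $2I^y(iL)$ is chi-square with $i$ degrees of freedom, so
\begin{equation}\label{chi}
\PP\big(I^y(iL)\ge u\big)\le n^{O(1)}e^{-u}\qquad\text{for }u\le O(n).
\end{equation}
For $y\in Z$ define
\[
A_y=\{I^y(iL)\le\log m_i+2L\ \text{ for }1\le i\le K\}.
\]
On this event $|\cB_n(y)|\le\sqrt{2nI^y(n)}\le3n$.

Choose a representative $y'\in Z$ in each occupied $i$-square. By (\ref{chi}), outside probability $n^{O(1)}e^{-L}$, all representatives of all pieces satisfy $I^{y'}(iL)\le\log m_i+L$. If $y$ lies in the $i$-square of $y'$ and $l\le i$, then $G_l(y)-G_l(y')$ has variance $O(1)$ by (\ref{cov}). Outside probability $e^{-n}$, all these $e^{O(n)}$ differences are at most $n^{2/3}$ in absolute value. Then $I^y(iL)\le I^{y'}(iL)+O(n^{2/3})$, and every $A_y$ holds.

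On $A_y$, Eqs.~(\ref{lip}) and (\ref{unif}) give $I^y\le b+5L$ on $[0,n]$. The drift $(\nu,a^y)$ has $T=S_n(y)$. Repairing it changes $T$ by at most $\sqrt{10Ln}$, which is less than $\eta n$ for large $K$. Hence, on $A_y\cap\{S_n(y)\le s\}$,
\[
I^y(n)\ge b(n)-F_n(s+\eta n)\ge\log|Z|-F_n(s+\eta n)-O(1).
\]
If $F_n(s+\eta n)=-\infty$, this event is empty. Otherwise $F_n(s+\eta n)\ge0$, and by (\ref{chi}) its probability is at most $n^{O(1)}e^{F_n(s+\eta n)}/|Z|$. Summing over $y\in Z$ and over the pieces proves (\ref{upper}).

\medskip
\textit{Counting Brownian paths from below.} The matching bound is as follows.

\smallskip
\textit{Lower estimate. Given $\eta>0$, there is $c>0$ such that the following holds for every admissible drift of sufficiently large length $n$. There is a deterministic $3e^{-n}$-separated set $Y\subset X$ for which, with probability at least $1-e^{-cn}$,}
\begin{equation}\label{lower}
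\#\{y\in Y:|S_n(y)-T|\le\eta n\}\ge e^{V-\eta n}.
\end{equation}

We use the classical combination of a crude second moment bound with Gaussian concentration. In each square of a grid of mesh $e^{-n}$, move the mass of $\nu$ to one of its atoms. Color the grid periodically with $16$ colors, keep the heaviest color, and normalize. This gives a probability measure $\nu'$ on a $3e^{-n}$-separated set $Y\subset X$, with $\nu'(B_{e^{-k}}(z))\le Ce^{-b(k)}$ for all $z$ and all $k\le n$.

Keep the notation $K,L,G_i$. Let $a_i$ be the mean of $a$ on $((i-1)L,iL]$, and put $I_j=\frac L2\sum_{i\le j}a_i^2$. Then $I_j\le I(jL)\le b(jL)$, and so $a_i=O(1)$. The event
\[
E_y=\{|G_i(y)-La_i|\le1\text{ for }1\le i\le K\}
\]
has probability at least $n^{-O(1)}e^{-I_K}$, and it implies $|S_n(y)-T|\le K$.

For $y\ne y'$ let $j$ be the least integer $j\ge0$ with $|y-y'|\ge e^{-jL}$. For $y=y'$ let $j=K$. By (\ref{cov}), the Gaussian vector formed by all the $G_i(y)$ and by the $G_i(y')$ with $i>j$ has covariance matrix $L\,\mathrm{Id}+O(1)$. At a point $u$ with $|u|=O(L)$, its density is therefore at most $\exp[-|u|^2/(2L)+O(1)]$. Thus
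\[
\PP(E_y\cap E_{y'})\le O(1)\,e^{-2I_K+I_j}.
\]
Given $y$, the points $y'$ with a given index $j\ge1$ have $\nu'$-mass at most $Ce^{-b((j-1)L)}\le Ce^{2L-I_j}$. For $j=0$ the last bound is trivial. Hence $\Xi=\sum_y\nu'(y)1_{E_y}$ satisfies $\EE\,\Xi^2\le n^{O(1)}e^{2L}(\EE\,\Xi)^2$. By the Paley--Zygmund inequality, $\Xi\ge\EE\,\Xi/2$ with probability at least $e^{-3L}$. Each atom of $\nu'$ has mass at most $Ce^{-b(n)}$, so on this event at least $J=\lceil e^{V-\eta n}\rceil$ of the events $E_y$ occur.

Let $R$ be the $J$th smallest of the numbers $|S_n(y)-T|$, $y\in Y$. We have shown that $\PP(R\le K)\ge e^{-3L}$. Now $R$ is a $1$-Lipschitz function, for the supremum norm, of Gaussian variables of variance $n$. By Gaussian concentration \cite{Led}, it deviates from its median by $u$ in a given direction with probability at most $e^{-u^2/(2n)}$. The median is therefore at most $K+\sqrt{6Ln}$, and
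\[
\PP\big(R>K+2\sqrt{6Ln}\big)\le e^{-3L}.
\]
Taking $K$ large proves (\ref{lower}).

\medskip
\textit{Almost sure KPZ proof.} We now prove (A). By monotonicity and (\ref{Flip}), it suffices to consider integer $t$ and to obtain (\ref{main}) with errors $C\eta t$, for each fixed small $\eta$.

We begin with the upper bound on $N$. Put $n_0=\lceil\eta t\rceil$ and $n_1=\lceil t/\eta\rceil$. For each integer $n$ let $Y_n$ be a maximal $e^{-n}$-separated subset of $X$. For a disc $B$, put $M(B)=\mu_\gamma(B)/\delta$ if $\gamma\le2$. If $\gamma>2$, put $M(B)=\sum\min(1,w/\delta)$, summed over the atoms in $B$. In both cases
\[
\EE[M(B)\,|\,h]\le Ce^{gt}\mu_g(B).
\]
A point lies in the closures of at most two disjoint open discs. So in any family counted by $N$, at most $2M(B)$ discs have their closure in $B$.

Such a family has at most $Ce^{2n_0}$ discs of radius greater than $e^{-n_0}$. A disc of radius at most $e^{-n}$ that meets $X$ has its closure in $B_{4e^{-n}}(y)$ for some $y\in Y_n$. For each $y$, at most $C$ of these have radius greater than $e^{-n-1}$. Writing $M_{y,n}=M(B_{4e^{-n}}(y))$, we get
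\[
N(\delta,X)\le Ce^{2n_0}+C\sum_{n_0\le n<n_1}\sum_{y\in Y_n}\min(1,M_{y,n})+2\sum_{y\in Y_{n_1}}M_{y,n_1}.
\]
Apply Markov's inequality conditionally on $h$, and then (\ref{size}) for the measure $\mu_g$. Eventually $N\le e^{3\eta t}(1+\Sigma_t)$, where
\[
\Sigma_t=\sum_{n_0\le n<n_1}\sum_{y\in Y_n}\min\big(1,e^{g(t-S_n(y))}W_{y,n}\big)+\sum_{y\in Y_{n_1}}e^{g(t-S_{n_1}(y))}W_{y,n_1}
\]
and $W_{y,n}$ has all moments of order less than $1$.

Use the upper estimate with $\eta^2$ in place of $\eta$. Eventually in $n$, every $y\in Y_n$ satisfies both $A_y$ and $W_{y,n}\le e^{5n}$, so we may insert the indicators of these events in $\Sigma_t$. The truncated $W_{y,n}$ has mean $e^{o(n)}$ and is independent of $A_y$ and $S_n(y)$. Group the terms by $n$ and by the integer $s$ with $s-1<S_n(y)\le s$. The number of groups is polynomial in $t$. By (\ref{upper}), the expectation of a group is at most
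\[
\exp\big[F(s+2\eta t)-g(s-t)_++C\eta t\big]\quad(n<n_1),\qquad
\exp\big[F_{n_1}(s+2\eta t)+g(t-s)+C\eta t\big]\quad(n=n_1).
\]
By (\ref{Flip}) and (\ref{deep}) respectively, both are at most $e^{F(t)+C\eta t}$. Markov's inequality now gives $N\le e^{F(t)+C\eta t}$ eventually.

For the lower bound on $N$, apply the lower estimate, with parameter $\eta^2/C$, to the drift (\ref{opt}). Eventually $Y$ contains at least $e^{F(t)-C_1\eta t}$ \textit{good} points, meaning points with $|S_n(y)-t|\le\eta t$. The variables $W$ in (\ref{size}) have all negative moments, and $\log|Y|\le Ct/\eta$. So eventually every good point satisfies
\begin{equation}\label{mass}
\mu_\gamma\big(B_{e^{-n}}(y)\big)\ge e^{-\gamma(1+2\eta)t}.
\end{equation}
These discs are disjoint. With (\ref{Flip}), this proves the first half of (\ref{main}).

We turn to $\Pi$. By the Besicovitch covering theorem, the set in its definition is covered by a bounded number of families of disjoint quantum balls meeting $X$. Each ball has mass at most $\delta$, while its closure has mass at least $\delta$. Hence $\Pi\le C\delta N$.

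Conversely, call $y\in Y$ \textit{heavy} if the variable $W_{y,n}$ of (\ref{size}), for $\mu_\gamma$ and $\rho=4$, exceeds $e^{\Lambda\eta t}$. Let $p=g/(2\gamma)$. By independence, (\ref{upper}) and (\ref{Flip}), the expected number of heavy good points satisfying $A_y$ is at most $e^{F(t)+(C_2-p\Lambda)\eta t}$. Take $\Lambda=(C_1+C_2+1)/p$. Then eventually at least $\frac12e^{F(t)-C_1\eta t}$ good points are not heavy. For each of them,
\[
\mu_\gamma\big(B_{4e^{-n}}(y)\big)\le\delta_1:=e^{-\gamma t+C\eta t}.
\]
If $z\in B_{e^{-n}}(y)$, then $B_{e^{-n}}(z)$ contains $y$ and has mass at most $\delta_1$, so $\tilde B^{\delta_1}(z)$ meets $X$. Summing (\ref{mass}) over these $y$ gives $\Pi(\delta_1,X)\ge e^{F(t)-\gamma t-C\eta t}$. With (\ref{Flip}), this completes the proof of (A), \textbf{QED}.

\medskip
\textit{Scaling exponents.} Statements (B)--(D) rest on the identity
\begin{equation}\label{square}
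V-\alpha T=b(n)-\frac12\int_0^n(a-\alpha)^2-\Big(Q\alpha-\frac{\alpha^2}2\Big)n .
\end{equation}
The profile $d_X$ is continuous, because $\int|a|\le2n+C$. It is nonincreasing on $[0,\infty)$, because multiplying $a$ by a factor in $[0,1]$ preserves admissibility. Also $d_X(0)=\overline d\in[0,2]$, while $Q\alpha-\alpha^2/2$ increases from $0$ to $2$ on $[0,g]$. So (\ref{profile}) has a unique root there.

If $\alpha\le g$ lies above the root, then (\ref{square}) is bounded above over all admissible drifts, and $\oa\le\alpha$. If $\alpha$ lies below the root, there are arbitrarily long admissible drifts with $V\ge\alpha T+cn$ for some $c>0$. For these $T\to\infty$, since $V\le gT+C$, and so $\oa\ge\alpha$. As $\oa\le g$ always, this proves (B). The bound $\oa\le\alpha_+(\overline d)$ follows from $d_X\le\overline d$.

Next fix $d\in(0,2)$ and $0\le\theta\le1-d/2$, and put
\[
\kappa=\frac d{1-\theta}\le2,\qquad \alpha_\theta=\frac{2d}{Q+\sqrt{Q^2-2d(1-\theta)}} .
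\]
Then $Q\alpha_\theta=d+(1-\theta)\alpha_\theta^2/2$ and $\alpha_\theta^2/2\le d\le\kappa$. As $\theta$ varies, $\alpha_\theta$ runs from $\alpha_+(d)$ down to $\alpha_-(d)$. Suppose that some $\nu$ satisfies
\begin{equation}\label{shape}
b(k)\ge\kappa(k-\theta n)_+-C\qquad(k\le n).
\end{equation}
Take $a=0$ on $[0,\theta n]$ and $a=\alpha_\theta$ afterwards, and repair. The resulting drift has
\[
T=n\sqrt{Q^2-2d(1-\theta)}+o(n),\qquad V\ge\alpha_\theta T-o(n).
\]
Thus $\oa\ge\alpha_\theta$ if (\ref{shape}) can be achieved for arbitrarily large $n$, and $\ua\ge\alpha_\theta$ if it can be achieved for all large integers $n$. Now if $d<\overline d$, the uniform measure on a separated subset of $X$ has $b(n)\ge dn$ for arbitrarily large $n$. If $d<\underline d$, this holds for all large $n$. By (\ref{lip}), $b(n)\ge dn$ implies (\ref{shape}) with $\theta=1-d/2$. This proves the lower bounds in (C).

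To see that every $\alpha_\theta$ occurs, assume $0\in D$ and let $\cE$ be a small Ahlfors regular compact set of dimension $\kappa$ containing $0$. For $\theta=0$, the set $X=\cE$ has the property (\ref{shape}) and so attains $\alpha_+$. For $\theta>0$, let $\cE_j$ be a maximal $e^{-j}$-separated subset of $e^{-\theta j}\cE$. Its covering number at scale $e^{-k}$ is $e^{\beta_j(k)+O(1)}$, where
\[
\beta_j(k)=\min\big(dj,\ \kappa(k-\theta j)_+\big)\le dk ,
\]
and its uniform measure satisfies (\ref{shape}) with $n=j$. The compact set $X=\{0\}\cup\bigcup_j\cE_j$ therefore has box dimension $d$ and $\ua\ge\alpha_\theta$.

For the reverse inequality we use only the following property:

\smallskip
($*$) for each $n$, the set $X$ is a union of $e^{o(n)}$ parts, each of which has, for some $j$, covering numbers at most $e^{\beta_j(k)+o(n)}$ at all scales $e^{-k}$ with $k\le n$.
\smallskip

\noindent Here the parts are the $\cE_j$ with $j\le n/\theta$, and the remainder. Given an admissible drift of length $n$, some part has $\nu$-mass $e^{-o(n)}$, so $b\le\beta_j+o(n)$ on $[0,n]$. Admissibility then forces $\int_0^{\min(n,\theta j)}|a|=o(n)$. With $\alpha=\alpha_\theta$ and $\alpha a-a^2/2\le\alpha^2/2$, we obtain
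\[
V-\alpha T\le\beta_j(n)+\frac{\alpha^2}2(n-\theta j)_+-Q\alpha n+o(n).
\]
Apart from $o(n)$, the right side is a piecewise linear function of $n$ with corners at $\theta j$ and $j$. It vanishes at $0$, is negative at $\theta j$, vanishes at $j$, and decreases afterwards. So $V-\alpha T\le o(n)$, and $\oa\le\alpha_\theta$ by (\ref{square}) and (B). This completes (C). The same argument applies to the reciprocals of the Gaussian integers $w$, with $d=1$ and $\theta=1/2$, grouping together the $w$ with $e^{j/2}\le|w|<e^{(j+1)/2}$.

Finally we prove (D). If (\ref{crit}) holds, take $a=\alpha$ and repair. Then $T=(Q-\alpha)n+o(n)$ and $V\ge\alpha T-o(n)$, so $\ua\ge\alpha$. Conversely, suppose $F(t)=\alpha t+o(t)$, and take drifts with $T=t$ and $V=\alpha t+o(t)$. Since $b(n)\le dn+o(n)$, we have $\int a\le\sqrt{2d}\,n+o(n)$. As $\sqrt{2d}<Q$, the length $n$ is comparable to $t$. By (\ref{square}),
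\[
[dn-b(n)]+\frac12\int_0^n(a-\alpha)^2=o(n),
\]
so each of the two terms is $o(n)$. Hence $b(k)\ge I(k)=\alpha^2k/2+o(n)$ uniformly in $k$, and $n=t/(Q-\alpha)+o(t)$. By (\ref{lip}), changing the length by $o(n)$ is harmless, so (\ref{crit}) holds for all $n$, \textbf{QED}.

\medskip
\textit{Packing dimension.} Packing dimension is the regularization of upper box dimension by countable covers. Accordingly, put
\[
\dim_P^\gamma X=\inf\sup_i\limsup_{\delta\to0}\frac{\log N(\delta,X_i)}{\log(1/\delta)},\qquad
\alpha_P(X)=\inf\sup_i\oa(X_i).
\]
Both infima are over decompositions $X=\bigcup_iX_i$ into countably many nonempty sets. In the first, the decomposition may depend on the random measure.

\smallskip
(E) \textit{If $X$ is Borel, then $\dim^\gamma_PX=\alpha_P(X)/\gamma$ almost surely. Among Borel sets of Euclidean packing dimension $d\in(0,2)$, the possible values of $\alpha_P$ are exactly those in $[\alpha_-(d),\alpha_+(d)]$.}
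\smallskip

The inequality $\dim_P^\gamma X\le\alpha_P/\gamma$ follows from (A). For the converse, note that $N(\delta,\cdot)$ is monotone and depends only on the closure of the set. By (A), the same is true of $\oa$.

Let $\alpha<\alpha_P$, and call a set \textit{small} if it is covered by countably many closed subsets of $\overline X$ with $\oa\le\alpha$. Then $X$ is not small. Solecki's theorem \cite{Sol} says that an analytic set which cannot be covered by countably many members of a given family of closed sets contains a $G_\delta$ set with the same property. Let $H\subset X$ be such a set. Remove from $H$ all discs $O$ of a countable base for which $H\cap O$ is small. What remains is a nonempty $G_\delta$ set $H'$ such that each nonempty $H'\cap O$ has $\oa>\alpha$. Almost surely (A) holds for all these countably many sets. By Baire's theorem, in any decomposition of $X$ the closure of some $X_i$ contains one of them. Hence $\dim_P^\gamma X\ge\alpha/\gamma$.

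The bounds on $\alpha_P$ follow from (C), since $\alpha_\pm$ are continuous and increasing. To attain $\alpha_0$, take $X=\cE$. To attain $\alpha_\theta$ with $\theta>0$, take $X=\{\sum_iz_i:z_i\in\cE_{j_i}\}$, where $j_{i+1}/j_i\to\infty$. Every nonempty relatively open subset contains translates of $\cE_{j_i}$ for all large $i$. Property ($*$) holds too: if $\theta j_i\le n<\theta j_{i+1}$, then $X$ lies within $Ce^{-n}$ of $e^{O(j_{i-1})}$ translates of $\cE_{j_i}$. So every such subset has $\overline d=d$ and $\oa=\alpha_\theta$. By Baire's theorem, $X$ has packing dimension $d$ and $\alpha_P=\alpha_\theta$, \textbf{QED}.

\medskip
\textit{Quantum metric.} For each $\xi>0$, the whole-plane field defines a Liouville metric $D_h$, with a background charge $Q=Q(\xi)>0$ and central charge $25-6Q^2$ \cite{GM,Pf,DG}. It is a lower semicontinuous length metric with values in $[0,\infty]$. It induces the Euclidean topology when $Q>2$, which is the case $\gamma<2$.

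We need one estimate, which follows from \cite[Props.~1.8 and 1.9]{Pf} and translation invariance. Fix an annulus centered at $0$, and map it by $w\mapsto z+e^{-n}w$. Let $\ell$ be the $D_h$-distance across the image, or the infimum of lengths of loops going around it. (A loop is assembled from finitely many rectangle crossings.) Then for all $\eta,p>0$ and large $n$, uniformly in $z\in X$,
\begin{equation}\label{dist}
\PP\big(|\log\ell+\xi S_n(z)|>\eta n\big)\le e^{-pn}.
\end{equation}
Define $F$, $\oa$, $\ua$ as before with this $Q$. Let
\[
v(X)=\limsup_{n\to\infty}\frac1n\sup\int_0^na\ \le\ \sqrt{2\overline d}\le 2,
\]
the supremum being over admissible drifts of length $n$.

\smallskip
(F) \textit{If $v(X)<Q$, then almost surely $(X,D_h)$ has upper and lower Minkowski dimensions $\oa/\xi$ and $\ua/\xi$. If $v(X)>Q$, then almost surely $X$ cannot be covered by finitely many sets of finite $D_h$-diameter. If $Q>2$, then for every $X$ the covering number at scale $e^{-\xi t}$ is almost surely $e^{F(t)+o(t)}$, and a Borel set has packing dimension $\alpha_P/\xi$.}
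\smallskip

Suppose $v<Q$. Then for some $c>0$, all long admissible drifts have $T>2cn$. So $F(t)\le Ct$, and after prolongation a nearly optimal drift has $T=t$ and length comparable to $t$. The lower estimate eventually provides $e^{F(t)-\eta t}$ good points. Any path between two of them crosses the annulus of radii $e^{-n}$ and $2e^{-n}$ about the first. By (\ref{dist}), their mutual distances are eventually at least $e^{-\xi(1+2\eta)t}$.

For the upper bound, (\ref{upper}) shows that eventually $S_k(y)\ge ck$ for all $y\in Y_k$. Let $\Gamma_k(y)$ be the union of two nearly shortest curves: a loop around the annulus of radii $2e^{-k}$ and $3e^{-k}$ about $y$, and a path across the annulus of radii $e^{-k}$ and $15e^{-k}$. This set is connected. By (\ref{dist}), eventually its length is at most $e^{-\xi(1-\eta)S_k(y)}$ for all $y\in Y_k$.

Given $z\in X$, choose $y_k\in Y_k$ within $e^{-k}$ of $z$. The path in $\Gamma_{k+1}(y_{k+1})$ crosses the loop in $\Gamma_k(y_k)$, and these sets shrink to $z$. Let $n$ be the largest $k\ge n_0=\lceil\eta t\rceil$ with $S_k(y_k)\le t$, and let $n=n_0$ if there is none. By lower semicontinuity, the distance from $z$ to any point of $\Gamma_{n+1}(y_{n+1})$ is at most
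\[
\sum_{k>n}e^{-\xi(1-\eta)\max(t,ck)}\le Ct\,e^{-\xi(1-\eta)t}.
\]
The number of possible pairs $(n,y_{n+1})$ is at most
\[
Ce^{2n_0}+C\,\#\{(k,y):n_0\le k\le t/c,\ y\in Y_k,\ S_k(y)\le t\}.
\]
By (\ref{upper}), this is eventually at most $\exp[F((1+\eta)t)+C\eta t]$. Letting $\eta\to0$ gives the two Minkowski dimensions. When $Q>2$, Eq.~(\ref{Flip}) gives the covering number, and the proof of (E) gives the packing dimension.

Suppose now $v>Q$. Take long drifts with $\int a\ge v'n$ for some $v'>Q$, and multiply $a$ by a fixed factor in $(Q/v',1)$. This yields arbitrarily long admissible drifts with $V\ge cn$ and $T\le-cn$, for some $c>0$. Apply (\ref{lower}) and (\ref{dist}) along a sparse sequence of lengths. Almost surely there are arbitrarily large $n$ with $e^{cn/2}$ separated points of $X$, each surrounded by an annulus of radii $e^{-n}$ and $2e^{-n}$ whose crossing distance is at least $e^{\xi cn/2}$. This proves (F), \textbf{QED}. We do not settle the borderline case $v=Q$, which arises only for $Q\le2$.

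After Theorem 1.15 of \cite{Pf}, Pfeffer raises the question whether the Hausdorff KPZ formula holds for all Borel sets when $Q<2$. It does not: \textit{there is a compact set of Euclidean Hausdorff dimension $0$ whose $D_h$-Hausdorff dimension is almost surely infinite, for each $Q<2$.} Let $X$ consist of the points of $[0,1]^2$ whose binary digits, in both coordinates, vanish outside the blocks $(j_i,ij_i]$, where $j_1=2$ and $j_{i+1}=(ij_i)^2$. Covering at the scales $2^{-j_i}$ shows that $X$ has Hausdorff dimension $0$. Each nonempty relatively open subset contains, for large $i$, a grid of mesh $2^{-ij_i}$ filling a square of side $2^{-j_i}$. It therefore has $v=2$.

By the preceding paragraph, almost surely for every $m$ the following set is dense and relatively open in $X$: the points surrounded by an annulus of diameter less than $1/m$ and crossing distance greater than $m$. Since $X$ is perfect, the intersection of these sets is uncountable. Its points are at infinite distance from all others, so $X$ has no countable cover by sets of finite diameter. (As in \cite{Pf}, such singular points are included in the metric space.)

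\medskip
\textit{Boundary KPZ.} The field $[h(z)+h(\bar z)]/\sqrt2$ is a free-boundary GFF on the upper half-plane, and its semicircle averages at real points are $\sqrt2\,h_\varepsilon$. The boundary measure of \cite{DS09} is therefore the limit of $\varepsilon^{\tilde\gamma^2/2}e^{\tilde\gamma h_\varepsilon(z)}dz$ on $\mathbb R$, where $\tilde\gamma=\gamma/\sqrt2$. Its critical and dual versions are defined as in the bulk. For intervals it satisfies (\ref{size}), with $(\gamma,g,Q)$ replaced by $(\tilde\gamma,\tilde g,\tilde Q)=(\gamma,g,Q)/\sqrt2$.

For bounded $X\subset\mathbb R$, the two counting estimates apply unchanged. The slope $2$ in (\ref{lip}) becomes $1$, so that $\int|a|\le\sqrt2\,n+C\le\tilde Qn+C$. The identity $\tilde g\tilde Q=1+\tilde g^2/2$ then gives (\ref{incr})--(\ref{opt}). Hence (A), (B) and the formula in (E) hold with the new parameters, and with intervals in place of discs.

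If $X$ has box dimension $\tilde d=1-\tilde x$, the proof of (C) applies with $0\le\theta\le1-\tilde d$ and $\kappa\le1$. The extreme values solve $\tilde Q\tilde\alpha=\tilde d+\tilde\alpha^2/2$ and $\tilde Q\tilde\alpha=\tilde d(1+\tilde\alpha^2/2)$. With $\tilde\Delta=1-\tilde\alpha/\tilde\gamma$, this says that \textit{the pair $(\tilde x,\tilde\Delta)$ obeys the same optimal bounds (\ref{range})}. For $\gamma\le2$, the count $N$ is comparable to the covering number of the image of $X$ under the distribution function of the boundary measure. We thus obtain the box dimensions of this image for every $X$, which solves the continuum version of the problem studied in \cite{FT}.

\medskip
\textit{Liouville quantum duality.} The function $F$ depends on $\gamma$ only through $Q$. Let $\gamma>2$, $\gamma'=4/\gamma$ and $\delta'=\delta^{4/\gamma^2}$, so that $\delta$ and $\delta'$ correspond to the same $t$. By (A), for every $X$, almost surely,
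\begin{equation}\label{dual}
N_\gamma(\delta,X)=\delta^{o(1)}N_{\gamma'}(\delta',X),\qquad
\Pi_\gamma(\delta,X)=\delta^{o(1)}\,\frac{\delta}{\delta'}\,\Pi_{\gamma'}(\delta',X).
\end{equation}
The relations derived formally in \cite{DS09} thus hold for a single instance of the measures, at all small scales, even when no exponent exists.

When the almost sure exponents exist, $\alpha=\gamma(1-\Delta_\gamma)=\gamma'(1-\Delta_{\gamma'})$ is invariant under duality. So $\Delta_\gamma-1=(4/\gamma^2)(\Delta_{\gamma'}-1)$ always holds. The product formula $\Delta_\gamma\Delta_{\gamma'}=x$ of \cite{DS09}, on the other hand, is replaced by
\[
\Delta_\gamma\Delta_{\gamma'}=1-\frac{Q\alpha}2+\frac{\alpha^2}4=1-\frac{d_X(\alpha)}2\ \ge\ x .
\]
For $0<x<1$, equality holds exactly under condition (\ref{crit}).

\end{document}
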